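# Stokes structures of Laplace integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which germs of good meromorphic flat bundles can be solved by Laplace integrals of regular holonomic $\mathcal D$-modules. The condition is periodicity of the Stokes structure under rescaling. We also prove that every local Stokes structure over a finite field comes from exponential integrals on a family of curves.

## 1. Introduction

In this paper, we ask which Stokes structures are produced by exponential integrals. The question is suggested by T. Mochizuki's theory of Betti structures [Mo14]. He proves that the $\mathcal D$-modules built from structure sheaves by inverse images, direct images and exponential twists have Stokes structures defined over $\mathbb Q$. (See also [Ko].) One would like to know how much of his category these objects fill.

The Stokes structure of a given integral has been studied extensively ([Ma], [Ro], [Sa13], [HS], [DHMS], [IT], [DH]). For exponents of the form $c/x$, the inverse problem is also understood: every such Stokes structure is the Fourier transform of a perverse sheaf on the line ([BJL], [Ma], [KKP]). Laplace integrals for one higher level go back to G. D. Birkhoff [Bi]. Equations with several levels are treated by multisummation [MR], which does not say whether an integral with a regular holonomic amplitude exists.

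We settle this local problem for any number of levels and variables. We also show that, with finite coefficients, families of curves already give everything. We do not characterize the Stokes structures of geometric origin in characteristic zero; there we obtain only a necessary condition.

### 1.1. Flat bundles of Laplace type

Let $X$ be a polydisc around $0\in\mathbb C^n$, which we shrink freely. Put $D=\{x_1\cdots x_\ell=0\}$. Let $p:X\times\mathbb P^1\to X$ be the projection, and $t$ the coordinate of $\mathbb P^1$. We write $\mathcal E^g$ for the rank one meromorphic connection with solution $e^g$. For a regular holonomic $\mathcal D$-module $\mathcal M$ on $X\times\mathbb P^1$, we set
$$\operatorname{Lap}(\mathcal M)=\mathcal H^0p_\dagger(\mathcal M\otimes\mathcal E^t).$$
Its solutions are integrals $\int e^tf(x,t)\,dt$, where $f$ solves $\mathcal M$.

A germ $V$ of meromorphic flat bundle on $(X,D)$ is *of Laplace type* if $V(*H)$ is a subquotient of $\operatorname{Lap}(\mathcal M)(*H)$ for some $\mathcal M$ and some hypersurface $H\supset D$. Multiple integrals with meromorphic phases give the same class (Remark 3.5).

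Since $V$ is a direct summand of $\kappa_*\kappa^*V$ for a ramified covering $\kappa$, the property can be tested after such a covering. We therefore consider only unramified $V$.

### 1.2. The one dimensional case

Let $n=1$, and let $\Phi$ be the set of exponents of $V$. The pole orders of their differences are the *levels*. If we multiply the exponents by $e^{i\alpha}$ and let $\alpha$ run from $0$ to $2\pi$, the Stokes structure has a unique continuation. We obtain an autoequivalence $R$ of the category of Stokes structures. (Rescaling is used in [Mo11] and [Sa18].)

The part of level $k$ rotates by $2\pi/k$. If there is one level, $R^k$ is isomorphic to the identity. If there are several, they rotate at different speeds, and a power of $R$ twists their gluing by partial monodromies. Such twists belong to the local wild mapping class group ([Bo], [DRT]). They are the only obstruction to being of Laplace type.

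### 1.3. The higher dimensional case

Let $\Phi$ be a good set of exponents in the sense of [Mo14], with representatives fixed. For $a\ne b$ in $\Phi$, we have
$$a-b=x^{-m(a,b)}\cdot(\text{unit}),\qquad 0\neq m(a,b)\in\mathbb Z_{\ge0}^\ell.$$
The *levels* $m(a,b)$ are totally ordered. Stokes structures live on the fibre $T=(\mathbb R/2\pi\mathbb Z)^\ell$ over $0$ of the real blow up $\widetilde X\to X$. The functor $R$ is defined as before (§2.3).

### 1.4. Main results

**Theorem 1.1.** *Let $V$ be a germ of unramifiedly good meromorphic flat bundle on $(X,D)$. The following are equivalent.*

- *(a) $V$ is of Laplace type.*
- *(b) The restriction of $V$ to some line through $0$, not contained in $D$, is of Laplace type.*
- *(c) Every simple constituent of the Stokes structure of $V$ has a finite orbit under $R$.*

*If they hold, $V$ embeds in $\operatorname{Lap}(\mathcal M)(*D)$ for some regular holonomic $\mathcal M$.*

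Proposition 5.1 makes (c) explicit for $n=1$. We state two consequences.

**Corollary 1.2.** *Suppose that some $w\in\mathbb Q^\ell$ satisfies $\langle m,w\rangle=1$ for all levels $m$. Then $V$ is of Laplace type. This applies if there is one level, or if the levels are linearly independent.*

**Corollary 1.3.** *There is an irreducible germ of rank three on a disc, with exponents $x^{-2},x^{-1},-x^{-1}$ and Stokes structure defined over $\mathbb Z$, which is not of Laplace type.*

Let $Y\to X\times\mathbb P^1$ be a finite covering with $Y$ normal, unramified over $(X\setminus D)\times\mathbb C$ outside the graphs of $\Phi$. Over $X\setminus D$, it is a smooth family of compact curves $Y_x$ with a meromorphic function $g$. Put $Y_x^\circ=g^{-1}(\mathbb C)$ and $Z_x=g^{-1}(\Phi(x))$. The groups
$$H_1\bigl(Y_x^\circ,\ Z_x\cup\{\operatorname{Re}g\ll0\};K\bigr)\tag{1}$$
consist of the cycles for the integrals $\int e^g\omega$. They carry a Stokes structure for any field $K$ (§6). The following is a local Riemann existence theorem.

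**Theorem 1.4.** *Let $K$ be a finite field. Every Stokes structure over $K$ on $T$, with a good set of exponents $\Phi$, embeds in the Stokes structure (1) of such a family of curves.*

In particular, the example of Corollary 1.3 is geometric modulo every prime, but not in characteristic zero.

## 2. Preliminary

### 2.1. Notation and words

Let $K$ be any field. Let $I$ be a finite set of meromorphic functions with poles on $D$, whose differences are Laurent monomials in $x_1,\dots,x_\ell$ times units. The phases $\epsilon_{ab}=(a-b)/|a-b|$ extend continuously to $\widetilde X$. For $y=(z,u)\in\widetilde X\times S^1$, we put
$$a<_yb\iff\operatorname{Re}\bigl(u\,\epsilon_{ab}(z)\bigr)<0 .$$
This is a partial order, and each strict inequality is an open condition. We use the induced orders on any space mapping to $\widetilde X\times S^1$. We write $u=e^{i\alpha}$, and identify $T$ with $T\times\{1\}$.

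A *Stokes structure* on such a space $W$ is a local system $L$ of finite dimensional $K$-vector spaces, with subspaces $L_{\le a,y}\subset L_y$, which locally has a *splitting*:
$$L=\bigoplus_a L_a,\qquad L_{\le a,y}=\bigoplus_{b\le_ya}L_{b,y}.$$
Morphisms preserve these subspaces. The category is denoted by $\operatorname{St}(W)$. Two splittings differ by a triangular matrix, so the $L_a$ glue to local systems $\operatorname{gr}_aL$.

We use two standard facts for a good set $\Phi$. (See [Sa13] and [Mo11].)

- $\operatorname{St}(T)$ is abelian, and $L\mapsto L_y$ and $L\mapsto L_{\le a,y}$ are exact.
- For $K=\mathbb C$, taking solutions with their growth filtrations is an anti-equivalence from germs of unramifiedly good flat bundles with exponents in $\Phi$ to $\operatorname{St}(T)$.

### 2.2. Reduction by levels

Let $q:I\to J$ be a surjection of sets with families of orders on $W$. Suppose that $a<_yb$ is equivalent to $q(a)<_yq(b)$ whenever $q(a)\ne q(b)$. The following is well known.

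**Lemma 2.1.** *A Stokes structure indexed by $I$ is equivalent to a Stokes structure indexed by $J$, together with a Stokes structure indexed by $q^{-1}(j)$ on each $\operatorname{gr}_jL$.*

**Proof.** In one direction, put $L_{\le j}=\sum_{q(a)=j}L_{\le a}$, and take the induced filtrations on $\operatorname{gr}_jL$. In the other, let $L_{\le a}$ be the inverse image of $(\operatorname{gr}_{q(a)}L)_{\le a}$. Local splittings are obtained by grouping and by lifting, respectively. The constructions are functorial and mutually inverse. ∎

Let $\Phi$ be good with at least two elements, and let $m$ be its largest level. We partition $\Phi$ by the relation that $x^m(a-b)$ vanishes at $0$. There are at least two classes. If $a,b$ lie in different classes, the argument of $u\epsilon_{ab}$ on $T\times S^1$ is
$$\alpha-\langle m,\theta\rangle+\text{constant},\tag{2}$$
where the constant depends only on the classes. Hence Lemma 2.1 applies to this partition.

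### 2.3. Rescaling

**Lemma 2.2.** *Let $\Phi$ be good. Let $T'$ be a compact torus, $E$ a finite dimensional real vector space, and $T'\times E\to T\times S^1$ a translate of a continuous homomorphism. Suppose that $\alpha-\langle m,\theta\rangle$ is non-constant on $T'$ for every level $m$. Then the restriction $\operatorname{St}(T'\times E)\to\operatorname{St}(T')$ is an equivalence.*

**Proof.** We use induction on $|\Phi|$. For $|\Phi|=1$, the claim concerns only local systems.

Otherwise, consider the partition above. There is a linear map $w:E\to\operatorname{Lie}T'$ such that (2) factors through $r(\theta',e)=\theta'-w(e)$. The order on the set of classes is constant along the fibres of $r$, which are contractible. By the local splittings, any Stokes structure indexed by the classes is the pull back by $r$ of its restriction to $T'$. We conclude by Lemma 2.1 and the inductive assumption for each class. ∎

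In particular, any $L\in\operatorname{St}(T)$ extends uniquely to $T\times\mathbb R_\alpha$. We define $RL$ as the restriction of this extension to $\alpha=2\pi$. The functor $R$ is an autoequivalence and does not change the underlying local system. By descent,
$$L\text{ extends to }T\times S^1\iff RL\simeq L.\tag{3}$$

### 2.4. Splittings on half circles

**Lemma 2.3.** *Let $I$ be as in §2.1. On each of $\widetilde X$, $T$ and $X\setminus D$, the stack $U\mapsto\operatorname{St}(U\times S^1)$ is locally constant, with stalks $\operatorname{St}(\{z\}\times S^1)$. The restrictions*
$$\operatorname{St}(T\times S^1)\longleftarrow\operatorname{St}(\widetilde X\times S^1)\longrightarrow\operatorname{St}\bigl((X\setminus D)\times S^1\bigr)$$
*are equivalences.*

**Proof.** Fix $z$, and take $u_0$ at which the order is total. Along a half circle from $u_0$ to $-u_0$, each pair changes its order exactly once. We recall the classical argument that there is a unique splitting on this half circle.

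Suppose that we have a splitting up to a point $u$ just before a change of order, and take a local splitting across that change. At $u$, they differ by an element $h$ of the block unitriangular group $N_u$ for the order at $u$. Write $h=h_1h_2$ according to the factorization
$$N_u=(N_u\cap N_{u_0})(N_u\cap N_{-u_0}).$$
The pairs occurring in $h_1$ keep their order from $u_0$ to $u$. Those occurring in $h_2$ keep it from $u$ to $-u_0$. Modify the first splitting by $h_1$ and the second by $hh_2^{-1}h^{-1}$. They then agree, and we can continue. Uniqueness follows from
$$L_a=L_{\le a,u_0}\cap L_{\le a,-u_0}.$$

Let $U$ be a contractible neighbourhood of $z$ on which the order at $u_0$ is constant. The last formula shows that the splitting is constant over $U$. Hence an object of $\operatorname{St}(U\times S^1)$ amounts to two graded vector spaces and two filtered isomorphisms between them, one for the order at $u_0$ and one for its opposite. The same data describe the objects over any point of $U$. This proves the first claim.

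The second follows because $T\subset\widetilde X$ and $X\setminus D\subset\widetilde X$ are homotopy equivalences. ∎

## 3. Laplace transform in families

### 3.1. The topological transform

A complex $F$ of $K$-sheaves on $(X\setminus D)\times\mathbb C$ is *adapted to $I$* if its cohomology sheaves are local systems on each graph $t=a(x)$ and on the complement of the graphs, and each $F_x=F|_{\{x\}\times\mathbb C}$ is perverse. By proper-support direct image, it gives a complex $G$ on $(X\setminus D)\times S^1\times\mathbb R$ with stalks
$$G_{x,u,s}=R\Gamma_c\bigl(\{t:\operatorname{Re}(ut)\ge s\},F_x\bigr).$$

Near a given $(x,u)$, choose $v$ with $\operatorname{Re}(uv)>0$ such that the rays $r_a=a(x)+\mathbb R_{\ge0}v$ are disjoint. After the rays are removed, the half plane is a union of half-open intervals in the direction $v$, on which $F_x$ is locally constant. This part has no compactly supported cohomology. The same holds for the part of $r_a$ in the half plane, unless it contains $a(x)$. Therefore, locally in $(x,u)$,
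$$G\simeq\bigoplus_a L_a\otimes K_{\{\operatorname{Re}(ua(x))\ge s\}},\qquad L_a=R\Gamma_c(r_a,F_x).\tag{4}$$
The $L_a$ are vanishing cycles, and lie in degree $0$ by perversity.

Let $L$ be the local system given by $G$ for $s\ll0$. The decompositions (4) are local splittings of a Stokes structure on $L$. Indeed, a non-zero map from the summand $a$ to the summand $b$ on an open set requires $\operatorname{Re}(ub)\le\operatorname{Re}(ua)$ there, and for $a\ne b$ the inequality is then strict.

By Lemma 2.3, this Stokes structure extends to $\widetilde X\times S^1$. We denote it by $\mathbb L(F)$. The functor $\mathbb L$ is exact on the underlying local systems.

We use the following known result for a single fibre. It is proved in [KKP, §2.3] in the Verdier dual form. For an arbitrary field, it follows from the quiver description of [GMV] and the computation of Stokes matrices in [DHMS].

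**Theorem 3.1.** *Fix finitely many points of $\mathbb C$. The above construction is an equivalence from the perverse sheaves $P$ on $\mathbb C$, smooth outside these points and with $R\Gamma_c(\mathbb C,P)=0$, to the Stokes structures on $S^1$ indexed by these points.*

**Proposition 3.2.** *Let $\Phi$ be good, and let $L\in\operatorname{St}(T)$ satisfy $RL\simeq L$. Then $L\simeq\mathbb L(F)|_T$ for some $F$ adapted to $\Phi$, with $R\Gamma_c(\mathbb C,F_x)=0$ for all $x$.*

**Proof.** Adapted complexes are shifted perverse sheaves, so those with this vanishing form a stack on $X\setminus D$. It is locally constant, because the family of pairs $(\mathbb C,\Phi(x))$ is locally topologically trivial. By Lemma 2.3 and Theorem 3.1, $\mathbb L$ is a morphism of locally constant stacks which is an equivalence on stalks. Thus it is an equivalence.

By (3) and Lemma 2.3, $L$ extends to $\widetilde X\times S^1$. We take the corresponding $F$. ∎

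### 3.2. Comparison with $\mathcal D$-modules

Let $K=\mathbb C$. We use the enhanced solution functor $\mathrm{Sol}^E$ of A. D'Agnolo and M. Kashiwara [DK], with the sign of the extra variable reversed. It has the following properties.

- It is fully faithful on holonomic complexes, and compatible with tensor products and proper direct images.
- On regular holonomic modules, it is induced by the usual functor $\mathrm{Sol}$.
- It sends $\mathcal E^a$ to the object associated with $\mathbb C_{\{\operatorname{Re}a\ge s\}}$. This depends only on $a$ modulo bounded functions.
- On an unramifiedly good flat bundle, it is obtained by gluing sums of these objects on multi-sectors, using the transition matrices of the Stokes structure. (See also [IT].)

**Proposition 3.3.** *Let $\mathcal M$ be regular holonomic on $X\times\mathbb P^1$. Suppose that the restriction $F$ of $\mathrm{Sol}(\mathcal M)[1]$ is adapted to $I$, and that $I$ is good or $n=1$. Then $p_\dagger(\mathcal M\otimes\mathcal E^t)(*D)$ is a good meromorphic flat bundle in degree $0$. Its Stokes structure is $\mathbb L(F)|_T$, where indices with the same polar part are grouped together.*

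**Proof.** By the first three properties, $\mathrm{Sol}^E$ of this complex is associated with $G|_{u=1}$. Splittings of $\mathbb L(F)$ near the points of $T$ give decompositions (4) on multi-sectors. By the last two properties, the flat bundle with the stated Stokes structure has the same enhanced solution complex. We conclude by full faithfulness. ∎

**Corollary 3.4.** *Let $n=1$, and let $\mathcal M$ be any regular holonomic module on $X\times\mathbb P^1$. Then $p_\dagger(\mathcal M\otimes\mathcal E^t)(*0)$ lies in degree $0$. After a ramified pull back, its Stokes structure $L$ satisfies $RL\simeq L$.*

**Proof.** After a ramified pull back, the singular locus of $\mathrm{Sol}(\mathcal M)$ in $(X\setminus0)\times\mathbb C$ is a disjoint union of graphs of meromorphic functions. So Proposition 3.3 applies. On $T\times S^1$, the order between two indices with different polar parts depends only on these polar parts. By Lemma 2.1, the grouped structure extends to $T\times S^1$. We conclude by (3). ∎

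**Remark 3.5.** Let $\pi:Y\to X$ be projective with $Y$ smooth, $\mathcal N$ regular holonomic on $Y$, and $g$ meromorphic. Resolve the indeterminacy of $g$ and push forward by $(\pi,g)$. This gives $\pi_\dagger(\mathcal N\otimes\mathcal E^g)\simeq p_\dagger(\mathcal M^\bullet\otimes\mathcal E^t)$ for a regular holonomic complex $\mathcal M^\bullet$. By (4) on generic fibres, its cohomology modules are the $\operatorname{Lap}(\mathcal H^i\mathcal M^\bullet)$, after localization along a hypersurface.

## 4. Proof of Theorem 1.1

### 4.1. Step 1: (a) implies (b)

Enlarge $H$ so that all cohomology modules of $p_\dagger(\mathcal M\otimes\mathcal E^t)$ are flat bundles outside $H$. Let $\gamma$ be a line through $0$ not contained in $H$. By base change, $\gamma^*V$ is a subquotient of
$$\mathcal H^0p_\dagger\bigl(L\gamma^*\mathcal M\otimes\mathcal E^t\bigr)(*0).$$
By the first claim of Corollary 3.4, this is $\operatorname{Lap}(\mathcal H^0L\gamma^*\mathcal M)(*0)$. Regular holonomicity is preserved by pull back, so (b) holds.

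### 4.2. Step 2: (b) implies (c)

By Corollary 3.4, there is a parametrization $\gamma(s)=s^e c$ of the line such that the Stokes structure of $\gamma^*V$ is a subquotient of an $R$-invariant one. The functor $R$ permutes the finitely many simple constituents of the latter. Hence those of $\gamma^*V$ have finite orbits.

The map $S^1\to T$ induced by $\gamma$ extends to a Galois covering
$$\lambda:S^1\times\mathbb R^{\ell-1}\longrightarrow T$$
with abelian group $\Lambda=\mathbb Z/e\times\mathbb Z^{\ell-1}$. For each level $m$, the function $\langle m,\theta\rangle$ has degree $e\sum m_i>0$ on this circle. So Lemma 2.2 identifies the Stokes structures on the covering with those on the circle. Pull back commutes with $R$, by the uniqueness of extensions.

Let $S$ be a simple constituent of the Stokes structure of $V$. The socle of $\lambda^*S$ is stable under $\Lambda$, and descends to a non-zero subobject of $S$. Thus $\lambda^*S$ is semisimple. It follows that $R^N\lambda^*S\simeq\lambda^*S$ for some $N>0$.

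For each $j$, the space $\operatorname{Hom}(\lambda^*S,\lambda^*R^{jN}S)$ is then a non-zero finite dimensional complex representation of $\Lambda$. An eigenvector gives a non-zero morphism
$$S\otimes\chi_j\longrightarrow R^{jN}S,$$
where $\chi_j$ is a rank one local system on $T$. Both sides are simple, so this is an isomorphism.

Since $R$ preserves the underlying local system, taking determinants shows that $\chi_j^{\operatorname{rank}S}$ is trivial. There are finitely many such $\chi_j$. Hence the orbit of $S$ is finite.

### 4.3. Step 3: (c) implies (a)

We first observe that $\operatorname{Ext}^1(P,S)$ in $\operatorname{St}(T)$ is finite dimensional. An extension splits near any $y\in T$: lift each $P_a$ to the filtration step $\le a$ at $y$, and use the openness of strict inequalities. So $\operatorname{Ext}^1(P,S)$ embeds in $H^1$ of the sheaf of local morphisms from $P$ to $S$. This sheaf is $\mathbb R$-constructible, and $T$ is compact.

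Let $L$ be the Stokes structure of $V$. By (c), its simple constituents lie in a finite $R$-stable set $\Sigma$ of isomorphism classes. Put $P_1=\bigoplus_{S\in\Sigma}S$, and define $P_{k+1}$ by the universal extension
$$0\to\bigoplus_{S\in\Sigma}S\otimes\operatorname{Ext}^1(P_k,S)^\vee\to P_{k+1}\to P_k\to0 .$$
The construction is canonical and $R$ permutes $\Sigma$. Hence $RP_k\simeq P_k$ for all $k$.

Any object $Q$ of length $k$ with constituents in $\Sigma$ is a quotient of a sum of copies of $P_k$. This is clear for $k=1$. For $k>1$, take a simple $S\subset Q$ and, by induction, a surjection $P_{k-1}^{\oplus r}\to Q/S$. By universality, it lifts to $P_k^{\oplus r}\to Q$. Adding $P_k\to S\subset Q$ makes it surjective.

Thus $L$ is a quotient of an $R$-invariant object. By Proposition 3.2, this object is $\mathbb L(F)|_T$ for some $F$ adapted to $\Phi$. The closures of the graphs are analytic, and $(X\setminus D)\times\mathbb C$ is the complement of a hypersurface. Therefore the extension by zero of $F[n]$ is perverse on $X\times\mathbb P^1$.

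Let $\mathcal M$ be the regular holonomic module for which $\mathrm{Sol}(\mathcal M)[1]$ is the extension by zero of $F$. By Proposition 3.3 and the anti-equivalence of §2.1, $V$ embeds in $\operatorname{Lap}(\mathcal M)(*D)$. This proves Theorem 1.1. ∎

## 5. Periodic Stokes structures

### 5.1. Proof of Corollary 1.2

Under the assumption, $\alpha-\langle m,\theta\rangle=-\langle m,\theta-\alpha w\rangle$ for all levels. So the extension of any Stokes structure to $T\times\mathbb R$ is its pull back by $(\theta,\alpha)\mapsto\theta-\alpha w$. If $Nw\in\mathbb Z^\ell$, we obtain $R^N\simeq\mathrm{id}$, and (c) holds. ∎

### 5.2. An explicit criterion in dimension one

Let $n=1$ and $L\in\operatorname{St}(T)$. Repeating the partition of §2.2 gives a tree of subsets of $\Phi$, with root $\Phi$. We keep the vertices $v$ with at least two elements.

Let $k_v$ be the largest level of $v$. By Lemma 2.1, we have a Stokes structure $L_v$ of the single level $k_v$, indexed by the classes of $v$. If $v'$ is a child of $v$, the local system underlying $L_{v'}$ is $\operatorname{gr}_{v'}L_v$. The monodromy $\mu_v$ of the local system underlying $L_v$ is called a *partial monodromy*.

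**Proposition 5.1.** *Let $N$ be a common multiple of the levels. Then $R^NL\simeq L$ if and only if there are automorphisms $g_v$ of the Stokes structures $L_v$ such that*
$$g_{v'}=\mu_{v'}^{\,N/k_v-N/k_{v'}}\circ\operatorname{gr}_{v'}(g_v)$$
*whenever $v'$ is a child of $v$.*

**Proof.** We identify the local systems at $\alpha=0$ and $\alpha=2\pi N$ by transport in $\alpha$. The extension of $L_v$ is constant along the lines $\theta-\alpha/k_v=\text{constant}$. Transport along them is an isomorphism $L_v\to R^NL_v$. It equals $\mu_v^{N/k_v}$, and induces $\mu_{v'}^{N/k_v}$ on $\operatorname{gr}_{v'}$.

Thus the isomorphisms $L_v\to R^NL_v$ are the maps $h_v=\mu_v^{N/k_v}g_v$ with $g_v\in\operatorname{Aut}(L_v)$. By Lemma 2.1, an isomorphism $L\to R^NL$ is a family of such maps with $h_{v'}=\operatorname{gr}_{v'}(h_v)$. This is the stated condition. ∎

**Corollary 5.2.** *Suppose that there are two levels and that all $L_v$ are simple. Then the corresponding germ is irreducible. It is of Laplace type if and only if each $\mu_v$ with $v\ne\Phi$ has a scalar positive power.*

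**Proof.** A subobject of $L$ gives a subobject of $L_\Phi$, so $L$ is simple. All automorphisms of the $L_v$ are scalar. We apply Proposition 5.1 and Theorem 1.1. ∎

### 5.3. Proof of Corollary 1.3

The classes of $\Phi$ are $\{x^{-2}\}$ and $v=\{\pm x^{-1}\}$. Let $L_v$ have rank two, trivial formal monodromy, and Stokes matrices
$$\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-2&1\end{pmatrix}.$$
It is simple. Its monodromy $\mu_v$ is non-scalar, with trace $-2$ and determinant $1$. So no positive power of $\mu_v$ is scalar.

Let $L_\Phi$ have graded spaces $A=\mathbb C$ and $B=\mathbb C^2$, and formal monodromy $1\oplus\mu_v$. Its four Stokes matrices are given alternately by maps $A\to B$ and $B\to A$. We take the two standard basis vectors and the two coordinate functions. No non-zero proper graded subspace is stable under them, so $L_\Phi$ is simple.

By Lemma 2.1, these data define a Stokes structure, and all of them are defined over $\mathbb Z$. By Corollary 5.2, the corresponding germ is irreducible and not of Laplace type. ∎

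## 6. Proof of Theorem 1.4

Let $U$ be the complement of the graphs in $(X\setminus D)\times\mathbb C$, with inclusion $j$. For a covering $f:Y\to X\times\mathbb P^1$ as in §1.4, the complex
$$F_Y=Rj_*\bigl((f_*K)|_U\bigr)[1]$$
is adapted to $\Phi$. By Poincaré–Verdier duality on $Y_x$, the stalk of $\mathbb L(F_Y)$ at $(x,1)$ is the group (1). The Stokes structure on (1) is $\mathbb L(F_Y)|_T$.

Let $K$ be finite, and $L\in\operatorname{St}(T)$. Take a finite triangulation of $T$ such that the order is constant on each open simplex. A Stokes structure is determined by a local system and finitely many subspaces on each simplex. Hence there are finitely many isomorphism classes of given rank. Since $R$ permutes them, $R^NL\simeq L$ for some $N>0$. By Proposition 3.2,
$$L\oplus RL\oplus\dots\oplus R^{N-1}L\simeq\mathbb L(F)|_T,$$
where $F$ is adapted to $\Phi$ and $R\Gamma_c(\mathbb C,F_x)=0$.

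The group $H_c^{-1}(\mathbb C,P)$ vanishes for every perverse sheaf $P$. So a non-zero subobject of $F_x$ with finite support would give $H^0_c(\mathbb C,F_x)\ne0$. It follows that $F\to Rj_*j^*F$ is a monomorphism of shifted perverse sheaves.

Write $j^*F=\mathcal L[1]$. The local system $\mathcal L$ has finite monodromy, so it becomes constant on a finite covering $f:U'\to U$. Then
$$\mathcal L\subset f_*f^*\mathcal L\simeq(f_*K)^{\oplus r}.$$
Replacing $U'$ by $r$ disjoint copies, we may assume $\mathcal L\subset f_*K$.

The set $U$ is the complement of a hypersurface in $X\times\mathbb P^1$. By the Grauert–Remmert theorem, $U'$ extends to a finite covering $Y$ of $X\times\mathbb P^1$ with $Y$ normal. Over $X\setminus D$, the branch locus consists of disjoint sections, so $Y$ is a smooth family of curves there.

Since $Rj_*$ is exact for the perverse structure, we obtain $F\subset F_Y$. By the exactness of $\mathbb L$, we have $L\subset\mathbb L(F_Y)|_T$. ∎
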